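\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prp}{Proposition}
\newtheorem{defn}{Definition}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\spn}{span}

\title[EL-shellability of shard intersection orders]{The shard intersection order of every finite Coxeter group is EL-shellable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the shard intersection order of every finite Coxeter group has an EL-labeling with totally ordered labels. This answers a question of Petersen, who considered the classical types. In the simply laced types we reduce the problem to chains of length two and solve it with labels that behave like weighted averages. A geometric argument covers all groups of rank at most four.
\end{abstract}

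\maketitle

\section{Introduction}

Reading \cite{R} cut the reflecting hyperplanes of a finite Coxeter group $W$ into cones called \emph{shards}. The intersections of shards, ordered by reverse inclusion, form a graded lattice whose elements correspond to those of $W$. This is the \emph{shard intersection order} $(W,\leq)$. It contains the noncrossing partition lattice, which Athanasiadis, Brady, and Watt \cite{ABW} proved to be EL-shellable in all types.

Bancroft \cite{B} found an EL-labeling of $(W,\leq)$ in type $A$. Petersen \cite{P} extended her approach to the classical types and asked about the remaining groups. Hanson \cite{H} later gave a representation-theoretic labeling in type $A$, and Barnard and Hanson \cite{BH} treated the analogous lattices for representation-directed algebras. We settle Petersen's question.

\begin{thm}\label{thm:main}
For every finite Coxeter group $W$, the shard intersection order $(W,\leq)$ is EL-shellable.
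\end{thm}

As in \cite{P}, an \emph{EL-labeling} gives each edge of the Hasse diagram a label in a totally ordered set. Each interval must have exactly one maximal chain whose labels weakly increase from bottom to top, and this \emph{rising} chain must be lexicographically first. By the usual theory, the M\"obius function of any interval of $(W,\leq)$ then counts, up to sign, its falling maximal chains.

The shard intersection order of a product is the product of the orders, and EL-shellability passes to products \cite{Bj}. So we may assume that $W$ is irreducible. For type $B_n$ we quote \cite{P}, where $(B_n,\leq)$ is proved EL-shellable. Section~\ref{sec:four} covers rank at most four, and so types $I_2(m)$, $H_3$, $H_4$, and $F_4$. Section~\ref{sec:ADE} covers $A_n$, $D_n$, $E_6$, $E_7$, and $E_8$. Together these prove Theorem~\ref{thm:main}.

We do not quote \cite{P} for type $D_n$, because the labeling in its arXiv version needs repair. In the coordinates used there, take the interval of $D_4$ below the cone $\{x_2\leq x_1\leq x_3,\ x_1=x_4=-x_2\}$. The chain through the shard $\{x_1=-x_2\}$ has labels $(6,6)$, and the chain through $\{x_2\leq x_1=x_4\leq x_3\}$ has labels $(4,5)$. Both are rising.

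Two ingredients have earlier sources. We attach a root to each edge and first sort the roots by their support, much as Hanson \cite{H} attaches an arc to each edge and first sorts by an endpoint. We then refine this order by a ratio modeled on the Bruggesser--Mani line shelling \cite{BM}, applied to the permutahedron. The ratio has to be corrected on a short list of edges, so the proof is not uniform. We return to this in Section~\ref{sec:questions}.

\section{Frames for shard intersections}\label{sec:frames}

Let $\Phi=\Phi^+\cup\Phi^-$ be the root system of $W$, spanning the space $V$, and let $C$ be the closed fundamental chamber. In each rank two subarrangement, the two walls of the sector containing $C$ \emph{cut} the other hyperplanes. The shards are the closures of the resulting pieces. Let $\Psi$ be the set of intersections of shards, including $V$, ordered by reverse inclusion.

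We use the following results of Reading \cite[Propositions 1.1 and 4.7]{R}. The lattice $\Psi$ is graded by codimension. The map sending $w$ to the intersection of the shards through the descent facets of $wC$ is a bijection $W\to\Psi$. Its inverse $U\mapsto w_U$ is order-preserving from $\Psi$ to the weak order.

In particular, two nested elements of $\Psi$ of equal dimension are equal. A face $F$ of the Coxeter arrangement \emph{generates} the intersection of all shards containing it, which has the same span as $F$. Thus $U$ is generated by the intersection of the descent facets of $w_UC$.

For $U\in\Psi$, let $\Phi_U$ be the set of roots vanishing on $U$, with positive system $\Phi_U\cap\Phi^+$. Let $D_U$ be the set of \emph{negatives} of its simple roots. Call an intersection of simple hyperplanes \emph{standard}. Simple hyperplanes are never cut, so standard subspaces belong to $\Psi$.

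\begin{lem}\label{lem:basic}
Let $U,Z\in\Psi$.
\begin{itemize}
\item[(a)] A positive root that is positive somewhere on $U$ is nonnegative on $w_UC$.
\item[(b)] The largest linear subspace of $U$ is standard.
\item[(c)] Taking tangent cones along $Z$ is an isomorphism from $[V,Z]$ to the shard intersection order of $\Phi_Z$.
\item[(d)] Every face of the cone $U$ belongs to $\Psi$.
\end{itemize}
\end{lem}

\begin{proof}
(a) For $x\in U$, let $w$ be longest with $x\in wC$. The face containing $x$ in its relative interior is cut out by descent walls of $w$. So the shard intersection of $w$ lies in $U$, and $w_U\leq w$ in the weak order. A positive root that is positive at $x$ is not an inversion of $w$, hence not of $w_U$.

(b) By (a), the inversions of $w_U$ vanish on every subspace of $U$. They span the same space as the simple roots in the support of $w_U$. Let $L$ be the standard subspace where these simple roots vanish. It is generated by $C\cap L$, which lies in the face generating $U$. Hence $L\subseteq U$.

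(c) Cutting is defined in rank two. So the tangent cones at a point $x$ of the shards through $x$ are the shards for the roots vanishing at $x$. Take $x$ in the relative interior of a face generating $Z$. If the tangent cone of $U_1$ at $x$ lies in that of $U_2$, then $U_1\cap U_2$ has the dimension of $U_1$, so $U_1\subseteq U_2$. The tangent cone of $U\supseteq Z$ is the same at all relative interior points of $Z$, so the choice of $x$ does not matter.

(d) Let $G$ be a face of $U$, and let $G'\subseteq G$ be generated by a face of the arrangement of full dimension in $G$. Suppose that $G'$ has a relative boundary point $x$ in the relative interior of $G$. By (b), applied at $x$, the span of $G$ is a local shard intersection. It contains the tangent cone of $G'$ and has the same dimension, so the two are equal. This is a contradiction, and $G'=G$.
\end{proof}

We identify a simple system with the chamber having those inner normals.

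\begin{defn}
Let $U\leq Z$, and work in $\Phi_Z$ by Lemma~\ref{lem:basic}(c). A simple system $\Delta$ of $\Phi_Z$ \emph{lies on} $U$ if it contains $D_U$ and its face cut out by $D_U$ generates $U$. By Reading's bijection, exactly one such $\Delta$ has $\Delta\setminus D_U\subseteq\Phi^+$. It is the \emph{frame} of $U$ in $Z$.
\end{defn}

The frame of an edge $e=(U,U')$ is $D_U\cup\{\beta\}$ for a positive root $\beta$, the \emph{root of $e$}. If $\Delta$ lies on $U$ and $\eta\in\Delta\setminus D_U$, then the face cut out by $D_U\cup\{\eta\}$ generates a cover $U_\eta$ of $U$. If $\eta$ is positive, it is the root of $(U,U_\eta)$.

Now let $U\prec U'\leq Z$, and let $\beta$ be the root of $(U,U')$. There is a unique $y$ in the reflection group of $\Phi_{U'}$ with $y(D_U\cup\{\beta\})=D_{U'}$. Write the frame of $U'$ in $Z$ as $D_{U'}\cup\{\gamma_1',\dots,\gamma_m'\}$, and put $\gamma_i=y^{-1}\gamma_i'$. Then
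\begin{equation}\label{eq:Delta}
\Delta=D_U\cup\{\beta,\gamma_1,\dots,\gamma_m\}
\end{equation}
lies on $U$. The element $y$ is obtained by reflecting repeatedly in a positive member of the current simple system of $\Phi_{U'}$. So $\gamma_i'-\gamma_i$ is a nonnegative combination of roots of $\Phi_{U'}$ that are positive both in $\Phi$ and for $\Delta$.

For a chain $U\prec U'\prec Z$ we drop the subscript and write
\[
e=(U,U'),\qquad e'=(U',Z),\qquad\text{and}\qquad e''=(U,U_\gamma)\ \text{ if $\gamma$ is positive}.
\]
The roots of these edges are $\beta$, $\gamma'$, and $\gamma$. If $\gamma$ is positive, the chain through $U_\gamma$ has the same $\Delta$, with $\beta$ and $\gamma$ exchanged.

\begin{prp}\label{prp:test}
An edge labeling $\lambda$ is an EL-labeling if every chain $U\prec U'\prec Z$ satisfies the following.
\begin{itemize}
\item[(A)] If $\gamma$ is positive, then $\lambda(e')$ and $\lambda(e'')$ are both larger than $\lambda(e)$, or both smaller.
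\item[(B)] If $\gamma$ is negative, then $\lambda(e')<\lambda(e)$.
\item[(C)] If $\gamma$ is negative, then some edge $(U,U'')$ with $U''\leq Z$ has a smaller label than $e$.
\end{itemize}
\end{prp}

\begin{proof}
We prove two statements by induction on the length of $[U,Z]$. First, the least label of an edge leaving $U$ is attained only once, at some $U_\eta$ with $\eta$ in the frame of $U$ in $Z$. Second, always following the least label gives the only rising chain.

Call an atom $U'$ \emph{good} if every $\gamma_i$ in \eqref{eq:Delta} is positive and satisfies $\lambda(U,U_{\gamma_i})>\lambda(U,U')$. In that case $\Delta$ is the frame of $U$ in $Z$, so at most one atom is good. Let $Z_i$ be the cover of $U'$ given by $\gamma'_i$, and apply the hypotheses to $U\prec U'\prec Z_i$.

If $U'$ is not good, some other atom has a smaller label, and $\lambda(U',Z_i)<\lambda(U,U')$ for some $i$. By induction the rising chain of $[U',Z]$ starts with the least available label, so no rising chain passes through $U'$. Hence an atom of least label is good. For the good atom, every $\lambda(U',Z_i)$ exceeds $\lambda(U,U')$ by (A), and by induction one of these labels starts the rising chain of $[U',Z]$.
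\end{proof}

The next lemma supplies an edge to use in (C).

\begin{lem}\label{lem:beta1}
Suppose $U\prec U'\prec Z$ has $\gamma$ negative. Let $D_U\cup\{\beta_1,\beta_2\}$ be the frame of $U$ in $Z$. Then $\beta\notin\{\beta_1,\beta_2\}$ and, after renumbering,
\[
\beta_1\equiv p\beta+q\gamma \pmod{\spn D_U}\qquad\text{with } p,q>0.
\]
\end{lem}

\begin{proof}
Work in the plane orthogonal to $D_U$ in $\spn\Phi_Z$. The sectors $F_0=\{\beta_1,\beta_2\geq0\}$ and $F=\{\beta,\gamma\geq0\}$ are faces of the arrangement contained in $U$. We have $F\neq F_0$ because $\gamma$ is negative, and $F\neq-F_0$ by Lemma~\ref{lem:basic}(a) applied to $\beta$. So exactly one $\beta_i$, say $\beta_1$, is positive inside $F$. Thus $p,q\geq0$.

Suppose $p$ or $q$ vanishes. Then one boundary ray of $F$ is $-R$, where $R$ is the ray of $F_0$ on which $\beta_1=0$. Either $\beta$ or $\gamma'$ is positive on $-R$, hence negative on $R$. This contradicts Lemma~\ref{lem:basic}(a). Finally, $\beta\ne\beta_1$ because $q>0$, and $\beta\neq\beta_2$ because $\beta_2$ is negative inside $F$.
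\end{proof}

\section{Shellability in rank at most four}\label{sec:four}

\begin{prp}
If $W$ has rank at most four, then $(W,\leq)$ is EL-shellable.
\end{prp}

\begin{proof}
For an edge $(U,U')$, the tangent cone of $U$ along $U'$ is a line or a ray. In the first case call the edge \emph{linear}. By Lemma~\ref{lem:basic}(b), the simple roots of $\Phi_{U'}$ are then those of $\Phi_U$ together with one more root $\alpha$. In the second case $U'$ is a facet of $U$, by Lemma~\ref{lem:basic}(d).

Normalize the roots to length one. Choose a linear function $h$ that is positive on $\Phi^+$ and injective on $\Phi$, and give a linear edge the label $3+h(\alpha)$. Facet edges will receive labels in $[-2,2]$.

Consider an interval $[U,Z]$, and let $L$ be the smallest face of $U$ containing $Z$. A rising chain consists of facet edges followed by linear edges. It changes from one kind to the other at a face of $U$ that is standard in $\Phi_Z$, and the only such face is $L$. The chains of linear edges from $L$ to $Z$ correspond to the orderings of the simple roots of $\Phi_Z$ outside $\Phi_L$, so exactly one of them rises. Every nonzero coefficient of a positive root in the simple roots is at least $1$ \cite{Br}. Hence this chain uses the unique least label at each step. It remains to give an EL-labeling of the intervals of faces of $U$, where $\dim U\leq3$.

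Fix a generic linear map $\pi$ from $V$ to an oriented plane. Direct each pointed two-dimensional cone from one of its rays (the \emph{tail}) to the other (the \emph{head}), according to the orientation of its image. Label the edge from $U$ to a facet as follows.
\begin{itemize}
\item If $U$ is a ray or a three-dimensional half-space, use $0$. If $U$ is a half-plane, use $-1$.
\item If $U$ is pointed of dimension two, use $-1$ for the tail and $1$ for the head.
\item If $U$ is a three-dimensional wedge, use $-2$ and $2$ for its two facets.
\item Otherwise $U$ is a cone over a polygon. If $\ker\pi$ meets the interior of $U$, the sides form a directed cycle. Choose a \emph{first} side, and let the \emph{last} side be its predecessor. If not, the sides form two directed paths from a source to a sink. Choose a first side leaving the source and a different last side entering the sink. Use $-2$ for the first side and $2$ for the last. Give the other sides labels in $(-1,1)$ that increase in the direction of the boundary.
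\end{itemize}

Only the polygons need checking. A chain (polygon, side, vertex) rises at both ends of the first side, at neither end of the last side, and only at the head of any other side. So at each vertex exactly one of the two sides gives a rising chain, and it is the side with the smaller label. A chain continuing to the origin rises only if it uses the first side and its tail. That chain is lexicographically first.
\end{proof}

\section{Shellability in the simply laced types}\label{sec:ADE}

Let $W$ have type $A_n$, $D_n$, or $E_n$, with roots of squared length $2$. Number the simple roots $\alpha_1,\dots,\alpha_n$ so that the subgroups $W_\ell$ generated by the first $\ell$ simple reflections have the successive types
\[
A_1,\dots,A_n;\qquad A_1,A_2,A_3,D_4,\dots,D_n;\qquad\text{or}\qquad A_1,A_2,A_3,D_4,D_5,E_6,\dots,E_n.
\]
The \emph{level} of a root is the least $\ell$ for which it is a root of $W_\ell$. The level of an edge is that of its root.

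Let $\mu=\mu_\ell$ be the fundamental weight of $W_\ell$ dual to $\alpha_\ell$. Then $|\mu|^2\leq1$ if $W_\ell$ has type $A$ or $D$, and $|\mu|^2=\frac43,\frac32,2$ for $E_6,E_7,E_8$. The weight $\mu$ is minuscule, except in $E_8$, where it is the highest root. So every root of $W_\ell$ other than $\pm\mu$ pairs with $\mu$ to $0$ or $\pm1$.

We regard simple systems as Dynkin diagrams, and note that a connected one has at most one branch node. For a connected simple system $M$, we write $\omega_i$ or $\omega_i^M$ for its fundamental weights, in Bourbaki's numbering.

\subsection{Levels and averages}

\begin{lem}\label{lem:level}
Let $\Delta$ be a simple system of a subsystem of $\Phi$, and suppose its positive members have level at most $\ell$. Then every root that is positive both in $\Phi$ and for $\Delta$ is a combination of members of $\Delta$ of level at most $\ell$.
\end{lem}

\begin{proof}
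The sum of the coefficients of $\alpha_{\ell+1},\dots,\alpha_n$ is nonnegative on $\Phi^+$. It is nonpositive on $\Delta$, and vanishes there exactly on the members of level at most $\ell$.
\end{proof}

Fix an edge $e=(U,U')$ of level $\ell$ with root $\beta$. Write $D_U=D\sqcup B$, where $B$ consists of the \emph{big} roots, those of level greater than $\ell$. Let $K$ be the component of $\beta$ in $D\cup\{\beta\}$. By Lemma~\ref{lem:level}, the element $y$ lies in the reflection group of $K$.

Labels will be compared first by level. Consider a chain $U\prec U'\prec Z$. If $\gamma$ has level greater than $\ell$, then $\gamma'$ has the same level and $\gamma$ is positive, so (A) holds. Otherwise $\gamma'$ has level at most $\ell$. If its level is less than $\ell$, then $\gamma$ is negative or has level less than $\ell$, so (A) and (B) hold. Two cases remain, both with $\gamma'$ of level $\ell$.
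\begin{itemize}
\item The chain is \emph{tied} if $\ip{\mu}{\gamma}>0$. Then $e''$ has level $\ell$, and we must prove (A).
\item The chain is \emph{forced} if $\ip{\mu}{\gamma}\leq0$. Then we must prove $\lambda(e')<\lambda(e)$.
\end{itemize}

Let $\eta$ be a root of level at most $\ell$ such that $D_U\cup\{\eta\}$ is a simple system. The \emph{limbs} of $\eta$ are the components $M$ of $D$ adjacent to $\eta$. Let $a$ denote the node of $M$ adjacent to $\eta$. The projection of $\eta$ orthogonal to $D$ is
\[
u(\eta)=\eta+\sum_M\omega_a^M,
\]
a positive combination of $\eta$ and the roots of its limbs. Let $N(\eta)$ be the sum of the coefficients in this combination, and put
\[
\delta(\eta)=\ip{\mu}{u(\eta)},\qquad H(\eta)=-\sum_{b\in B}\ip{b}{u(\eta)},\qquad f(\eta)=\frac{\delta(\eta)}{N(\eta)}.
\]
We have $H(\eta)\geq0$, with equality exactly when no big root is adjacent to $\eta$ or to one of its limbs. For $\gamma'$, the same definitions are made with $U'$ in place of $U$. We also write $f(e)$ for $f(\beta)$, and similarly for the other edges.

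\begin{lem}[Averaging]\label{lem:average}
Suppose $\gamma$ has level at most $\ell$. There is $c\geq0$, positive exactly when $\gamma$ is adjacent to $K$, such that
\[
Q(\gamma')=Q(\gamma)+c\,Q(\beta)\qquad\text{for each } Q\in\{u,\delta,N,H\}.
\]
\end{lem}

\begin{proof}
Since $\gamma'-\gamma\in\spn K$, the vector $u(\gamma')$ is the projection of $\gamma$ orthogonal to $D\cup\{\beta\}$. So it equals $u(\gamma)+c\,u(\beta)$, where $c$ is its coefficient of $\beta$ in the basis $D\cup\{\beta,\gamma\}$. This coefficient is positive if $\gamma$ is adjacent to $K$, and zero otherwise. The element $y$ fixes $u(\gamma')$, carries this basis to the one defining $N(\gamma')$, and carries $B$ to the big roots of $D_{U'}$. This gives the remaining identities.
\end{proof}

Thus, when $c>0$, the number $f(\gamma')$ is a weighted average of $f(\beta)$ and $f(\gamma)$, which is what (A) requires. A forced chain has $\delta(\gamma)\leq0$, so $f$ also works there when $\delta(\beta)>0$. The difficulty lies in the edges with $\delta\leq0$.

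\subsection{Edges with $\delta\leq0$}

Call $e$ \emph{rooted} if $\mu\in\Phi_U$. This occurs only at level $8$ in $E_8$. A rooted edge has $\delta=0$, and $\mu$ lies in the span of one limb $M_0$ of $\beta$.

Call a limb \emph{empty} if $\mu$ vanishes on it, and put $r(M)=-\ip{\mu}{\omega_a^M}$. For an unrooted edge, $\mu$ restricts on each nonempty limb to $-\omega_j$ for a minuscule weight $\omega_j$. We say that the limb has \emph{type} $(M,a,j)$, and then $r(M)=\ip{\omega_a}{\omega_j}$. If $\beta=\mu$ then $\delta=|u|^2>0$. So an unrooted edge with $\delta\leq0$ has $\ip{\mu}{\beta}=1$, and
\begin{equation}\label{eq:norm}
\delta=1-\sum_M r(M),\qquad |\mu|^2\geq\sum_{M\text{ nonempty}}|\omega_j|^2+\frac{\delta^2}{|u|^2},\qquad |u|^2=2-\sum_M|\omega_a|^2.
\end{equation}

We use the following inner products. In $A_{m-1}$ we have $\ip{\omega_a}{\omega_j}=\min(a,j)(m-\max(a,j))/m$. In $D_m$ the product is $1$ for the vector weight with itself and $\frac12$ for the vector weight with a spin weight. It is $\frac m4$ for equal spin weights and $\frac{m-2}4$ for different ones. In $E_6$ the products of minuscule weights are $\frac43$ and $\frac23$, and in $E_7$ the product is $\frac32$. It follows that every nonempty limb of an unrooted edge has $r(M)<2$ and $r(M)\leq|\omega_j|^2$. If $r(M)\geq1$, then $M\cup\{\beta\}$ has a branch node in $M$, and $|\omega_a|^2\geq1$.

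Call an unrooted edge with $\delta\leq0$ \emph{single} if it has exactly one nonempty limb. Table~\ref{tab:single} lists the possible types of that limb, up to diagram automorphisms. Indeed, when $|\mu|^2\leq1$ only $(A_3,2,2)$ and $(D_m,1,1)$ occur. Otherwise $M\cup\{\beta\}$ is a subdiagram of $E_8$. The only further types with $r\geq1$ are then $(A_6,3,3)$, $(A_7,3,3)$, $(A_7,3,4)$, and $(D_7,7,7)$, and these violate \eqref{eq:norm}.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|c}
kind & type of the nonempty limb & value\\ \hline
first: $r=1$ & $(A_3,2,2)$, $(A_5,2,3)$, $(A_5,3,2)$, $(D_m,1,1)$, $(D_6,6,5)$ & $0$\\ \hline
second: $r>1$, $j=a$ & $(A_4,2,2)$, $(A_5,2,2)$, $(A_6,2,2)$, $(A_5,3,3)$, & $-1$\\
 & $(D_5,5,5)$, $(D_6,6,6)$, $(E_6,6,6)$, $(E_7,7,7)$ & \\ \hline
third: $r>1$, $j\neq a$ & $(A_6,2,3)$, $(D_7,7,6)$ & $-1/35$\\
 & $(A_6,3,2)$ & $-1/42$\\
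 & $(A_6,3,4)$ & $-1/21$\\
 & $(A_7,3,2)$ & $-1/30$\\
 & $(A_7,3,5)$ & $-1/60$
\end{tabular}
\medskip
\caption{The single edges and their values.}\label{tab:single}
\end{table}

Call an edge \emph{special} if $|\mu|^2<2$ and it has exactly two nonempty limbs, of types $(A_1,1,1)$ and $(A_2,1,1)$. Such an edge has $\delta=-\frac16$.

For a rooted edge, let $a\in M_0$ be adjacent to $\beta$. Choose $w\in W$ such that the simple system of $wC$ contains $D_U\cup\{\beta\}$, and the face that these roots cut out generates $U'$. The \emph{arrow} of $e$ is the directed edge $w^{-1}a\to w^{-1}\beta$ of the Dynkin diagram of $E_8$.

\begin{lem}\label{lem:arrow}
The arrow does not depend on $w$.
\end{lem}

\begin{proof}
The element $w$ is determined by the face. Since $U'$ is convex, it suffices to compare two faces of full dimension in $U'$ that share a facet. Let this facet generate $Z$. The tangent cone of $U'$ along $Z$ is a line, so $\Phi_{U'}$ is a standard parabolic subsystem of $\Phi_Z$.

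The root $\mu$ is dominant, so it has full support in its irreducible component of $\Phi_Z$. It lies in $\Phi_{U'}$, so this whole component lies in $\Phi_{U'}$ and has simple system $K$. The two chambers differ by an element of the reflection group of $\Phi_Z$, and both simple systems contain $K$. Hence this element fixes $K$ pointwise.
\end{proof}

\subsection{The labeling}

Fix a large number $\Lambda$ and a generic vector $\xi\in V$. Number the directed edges of the diagram of $E_8$ so that an edge with more nodes on its tail side gets a smaller number.

\begin{defn}
For an edge $e$ of level $\ell$, let $\lambda(e)=(\ell,v,s,t,g)$, ordered lexicographically, where:
\begin{itemize}
\item $v=\delta/(N+\Lambda H)$ if $\delta>0$. If $e$ is single, $v$ is given by Table~\ref{tab:single}. If $e$ is special, $v=-1$. In all other cases $v=f$.
\item $s=-|M|$ if $e$ is single with nonempty limb $M$, where $|M|$ is the number of nodes. If $e$ is rooted, $s$ is the number of its arrow. Otherwise $s=0$.
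\item $t=-1$ if $\delta\leq0$ and a big root is adjacent to $\beta$ or to an empty limb of $\beta$. Otherwise $t=0$.
\item $g=\ip{\xi}{u}/N$, except that $g=0$ for a rooted edge.
\end{itemize}
\end{defn}

Call the special edges and the single edges with $\delta<0$ \emph{lowered}. They satisfy $v<f$. For the value $-1$ this holds because $f>-1$. For the third kind, in the order of the table, $f$ is at least
\[
-\tfrac1{42},\quad-\tfrac1{46},\quad-\tfrac1{49},\quad-\tfrac2{49},\quad-\tfrac1{34},\quad-\tfrac1{68}.
\]
All other edges with $\delta\leq0$ have $v=f$. In every case $v$ has the sign of $\delta$.

\begin{prp}\label{prp:ADE}
The labeling $\lambda$ is an EL-labeling.
\end{prp}

We verify the conditions of Proposition~\ref{prp:test}. When $\gamma$ is adjacent to $K$, we write $a$ for the node of $K$ adjacent to $\gamma$, and $\nu$ for the restriction of $\mu$ to $K$. Then $yK$ is a nonempty limb of $\gamma'$. If $e'$ is unrooted and this limb has type $(K,a,j)$, then $\nu$ is conjugate to $-\omega_j$. Moreover $\nu+\omega_j$ is a nonnegative combination of $K$ involving the node $j$, and
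\begin{equation}\label{eq:m}
\ip{\mu}{\gamma'}-\ip{\mu}{\gamma}=\ip{\nu+\omega_j}{\omega_a}.
\end{equation}
If also $\delta(\gamma')\leq0$, then $\ip{\mu}{\gamma'}=1$, so the chain is tied exactly when \eqref{eq:m} vanishes. This requires $j\neq a$. Consequently, \emph{in a tied chain with $\gamma$ adjacent to $K$, a lowered edge $e'$ is single of the third kind.}

\begin{lem}\label{lem:third}
Suppose $\gamma$ is adjacent to $K$, the edge $e'$ is single of the third kind, and $\delta(\beta)<0$.
\begin{itemize}
\item[(a)] If the chain is forced, then $v(e)\geq v(e')$. Also, either $a=\beta$ or $a$ lies in an empty limb of $\beta$.
\item[(b)] If the chain is tied, then either $f(\beta)<v(e')$ and $\delta(\gamma)\geq0$, or $f(\gamma)<f(\beta)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $K=A_{m-1}$, and let $\beta$ be node $i$. The weight $\nu$ is positive only at $i$. So in the usual coordinates it is a sequence $0^x1^{i-x}0^{j-x}1^{m-i-j+x}$ with $x<i$ and $x<j$. We have
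\[
\delta(\beta)=\frac{j-x}{m-i}-\frac xi,\qquad N(\beta)=\frac m2.
\]
By \eqref{eq:m}, the chain is forced exactly when $x<a<i+j-x$. The pairs $(i,x)$ with $\delta(\beta)<0$ are as follows. For a tied chain we also record $\delta(\gamma)$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|l}
\text{type} & \text{forced: }(i,x),\ f(\beta) & \text{tied: }(i,x),\ f(\beta),\ \delta(\gamma)\\ \hline
(A_6,2,3) & (2,1),\ -\frac1{35} & (3,2),\ -\frac5{42},\ \frac13;\quad (4,2),\ -\frac1{21},\ 0\\
(A_6,3,2) & (3,1),\ -\frac1{42} & (2,1),\ -\frac3{35},\ \frac15\\
(A_6,3,4) & (3,2),\ -\frac1{21} & (4,3),\ -\frac5{42},\ \frac14;\quad (5,3),\ -\frac1{35},\ -\frac15\\
(A_7,3,2) & (3,1),\ -\frac1{30} & (2,1),\ -\frac1{12},\ \frac16\\
(A_7,3,5) & (3,2),\ -\frac1{60} & (4,3),\ -\frac1{16},\ \frac14;\quad (5,4),\ -\frac7{60},\ \frac25;\quad (6,4),\ -\frac1{24},\ 0
\end{array}
\]
In each forced case $a=\beta$, the edge $e$ is not lowered, and $v(e)=v(e')$. The first alternative of (b) holds in every tied case except $(5,3)$, where $f(\gamma)=-\frac1{20}<-\frac1{35}$.

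For type $(D_7,7,6)$, the weight $\nu$ has coordinates $\pm\frac12$, with an odd number of plus signs. The chain is tied exactly when there is one plus sign. Then $\delta(\beta)<0$ when that sign is in position $3,4,5$, or $6$. The corresponding pairs $(f(\beta),\delta(\gamma))$ are
\[
(-\tfrac1{30},0),\qquad(-\tfrac1{18},\tfrac14),\qquad(-\tfrac3{40},\tfrac12),\qquad(-\tfrac1{14},\tfrac27),
\]
so (b) holds. There are two forced cases with $\delta(\beta)<0$. For the signs $(-,-,-,+,+,-,+)$ we have $v(e)=-\frac1{40}$, and $\{a\}$ is an empty limb. For $(-,-,-,-,+,+,+)$ we have $a=\beta$, and $e$ is single of type $(A_6,2,3)$, so $v(e)=-\frac1{35}$.
\end{proof}

\subsection{Forced chains}\label{sec:forced}

In a forced chain $\gamma'\neq\gamma$, so $\gamma$ is adjacent to $K$ and $c>0$. Also $\delta(\gamma)\leq0$. If $\delta(\beta)>0$, then Lemma~\ref{lem:average} gives $v(e')<v(e)$. So assume $\delta(\beta)\leq0$, which implies $\delta(\gamma')\leq0$.

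The weight $\omega_a^K$ is a positive multiple of $u(\beta)$ plus a nonnegative combination of $D$. Hence $\ip{\mu}{\omega_a^K}\leq0$, with strict inequality if $\delta(\beta)<0$. Put $r=r(yK)$. Comparing the expansions of $u(\gamma')$ in $\Delta$ and in $y\Delta$ gives
\begin{equation}\label{eq:r}
r=\ip{\mu}{\gamma'}-\ip{\mu}{\gamma}-\ip{\mu}{\omega_a^K}\geq1,\qquad\text{and } r>1\text{ if }\delta(\beta)<0.
\end{equation}

\emph{Suppose $e'$ is rooted.} Then $\mu\in\spn K$ and $r=\ip{\mu}{\gamma'}$, so $\delta(\beta)=0$ and $e$ is rooted too. A root of $\Delta\setminus M_0$ adjacent to $M_0$ pairs positively with $\mu$, so $\gamma$ is not adjacent to $M_0$. Choose $w$ whose simple system contains $\Delta$, with the face cut out by $\Delta$ generating $Z$. We may compute the arrow of $e$ with $w$ and that of $e'$ with $yw$. The path from $M_0$ to $\gamma$ passes through $\beta$, so the arrow of $e'$ has more nodes on its tail side. Thus $v(e')=v(e)=0$ and $s(e')<s(e)$.

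\emph{Suppose $e'$ is unrooted.} Then so is $e$. Since $r<2$, we have $\ip{\mu}{\gamma}=0$. Assume first that $\gamma'$ has a second nonempty limb. The branch node lies in $yK$, so this limb is a path, say with $k$ nodes, attached at an end. It contributes at least $k/(k+1)$ to the sum in the inequality \eqref{eq:norm}. Also $-\delta(\gamma')\geq1/(k+1)$ and $|u(\gamma')|^2\leq1/(k+1)$. Therefore
\[
2\geq|\mu|^2\geq|\omega_j|^2+1\geq r+1.
\]
So $r=1$, and $v(e')<0=v(e)$.

Otherwise $e'$ is single, and $s(e')=-|K|<s(e)$. It remains to see that $v(e')\leq v(e)$. For the first kind this follows from \eqref{eq:r}, for the second it is clear, and for the third it follows from Lemma~\ref{lem:third}(a).

In all cases $\lambda(e')<\lambda(e)$. We record one consequence of the argument:
\begin{equation}\label{eq:forced}
\text{if the chain is forced and $\delta(\beta)<0$, then $e'$ is single, $r>1$, and $\ip{\mu}{\gamma}=0$.}
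\end{equation}

\subsection{Tied chains}

If $e$ is rooted, so are $e'$ and $e''$, and both $\beta$ and $\gamma$ are adjacent to $M_0$. Computing with $w$ and $yw$ as above, we see that $e'$ and $e''$ have the same arrow, which differs from that of $e$. So (A) holds.

Assume from now on that $e$, and hence $e''$, is unrooted. Since $\xi$ is generic, $g(e)\neq g(e'')$. If $\gamma$ is not adjacent to $K$, then $y$ fixes $\gamma$ and its limbs, so $\lambda(e')=\lambda(e'')$ and (A) holds. Assume therefore that $c>0$. We first observe:
\begin{equation}\label{eq:up}
\text{if $\delta(\beta)\leq0$ and $f(\beta)<f(\gamma)$, then $v(e)<v(e')$.}
\end{equation}
Indeed, $v(e)\leq f(\beta)<f(\gamma')$, so this is clear unless $e'$ is lowered. In that case $e'$ is of the third kind, $\delta(\beta)<0$, and Lemma~\ref{lem:third}(b) applies.

\emph{Case 1: $\delta(\beta)>0$ and $\delta(\gamma)>0$.} By Lemma~\ref{lem:average}, $v(e')$ is an average of $v(e)$ and $v(e'')$ with positive weights, and the same holds for $g$. The coordinates $s$ and $t$ vanish, so (A) holds.

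\emph{Case 2: exactly one of $\delta(\beta)$, $\delta(\gamma)$ is positive.} If $\delta(\beta)>0$, then $v(e'')<v(e)$, and $v(e')<v(e)$ by Lemma~\ref{lem:average}. If $\delta(\gamma)>0$, then $v(e'')>v(e)$, and $v(e')>v(e)$ by \eqref{eq:up}.

\emph{Case 3: $\delta(\beta)\leq0$ and $\delta(\gamma)\leq0$.} Here $e'$ is unrooted. Otherwise $\delta(\gamma')=0$ would give $\delta(\beta)=0$, and $\mu$ would lie in $\spn D$.

The roots $\beta$ and $\gamma$ have a common nonempty limb $M$. If not, the sum of the roots on the path from $\beta$ to $\gamma$ would pair with $\mu$ to $2$, and so would equal $\mu$. That would give $\delta(\beta)+\delta(\gamma)=|u(\beta)+u(\gamma)|^2>0$. The limbs of $\gamma'$ are those of $\gamma$, with $M$ replaced by $yK$. So $t(e')=t(e'')$, and $e'$ is single exactly when $e''$ is.

We claim that $e''$ is not lowered if $f(\gamma)\geq f(\beta)$. Suppose it is. Then $\delta(\gamma)<0$ and $\delta(\beta)<0$. If $e''$ is single, then $e'$ is single and lowered, and both alternatives of Lemma~\ref{lem:third}(b) fail. If $e''$ is special, then $M$ is $A_1$ or $A_2$, so $\beta$ needs a further nonempty limb in order to have $\delta(\beta)<0$. Then $|\mu|^2\geq\frac12+\frac23+\frac12>\frac32$, which is impossible for a special edge. This proves the claim. By symmetry, $e$ is not lowered if $f(\beta)\geq f(\gamma)$.

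If $f(\beta)>f(\gamma)$, it follows that $v(e')$ and $v(e'')$ are both less than $v(e)=f(\beta)$. If $f(\beta)<f(\gamma)$, then $v(e'')=f(\gamma)>v(e)$, and $v(e')>v(e)$ by \eqref{eq:up}.

Finally let $f(\beta)=f(\gamma)$. Neither $e$ nor $e''$ is lowered, and so neither is $e'$. Hence the three edges have the same $v$. The edges $e$ and $e''$ cannot both be single. Indeed, they would be of the first kind with the same limb $M$, and Table~\ref{tab:single} shows that $M\cup\{\beta,\gamma\}$ would have two branch nodes or a node of degree four. If exactly one of them is single, the coordinate $s$ gives (A). If neither is, then $s$ vanishes on all three edges, $t(e')=t(e'')$, and $g(e')$ lies strictly between $g(e)$ and $g(e'')$. Again (A) holds.

This completes the proof of (A) and (B).

\subsection{Proof of condition (C)}

Let $\gamma$ be negative. Then $\gamma$ has level at most $\ell$, it is adjacent to $K$, and $\delta(\gamma)\leq0$.

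If $\delta(\gamma)=H(\gamma)=0$, then the component of $\gamma$ in $D_U\cup\{\gamma\}$ consists of roots of level less than $\ell$. The root of the edge $(U,U_\gamma)$ lies in the span of this component, so that edge has a smaller label than $e$. We may therefore assume that $\delta(\gamma)<0$ or $H(\gamma)>0$.

Take $\beta_1,\beta_2,p,q$ from Lemma~\ref{lem:beta1}, and let $e_i$ be the edge from $U$ with root $\beta_i$. By Lemma~\ref{lem:level}, the root $\beta_1$ is a combination of $D\cup\{\beta,\gamma\}$. We are done if its level is less than $\ell$, so assume that its level is $\ell$. Then
\begin{equation}\label{eq:lin}
Q(\beta_1)=p\,Q(\beta)+q\,Q(\gamma)\qquad\text{for } Q\in\{u,\delta,H\}.
\end{equation}

\emph{Case 1: $\delta(\beta)>0$.} We may assume $\delta(\beta_1)>0$. If $H(\beta)$ and $H(\gamma)$ are not both zero, then
\[
\delta(\beta_1)H(\beta)-\delta(\beta)H(\beta_1)=q\bigl(\delta(\gamma)H(\beta)-\delta(\beta)H(\gamma)\bigr)<0.
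\]
So $v(e_1)<v(e)$ for large $\Lambda$. There are only finitely many chains, so one $\Lambda$ serves for all of them.

If $H(\beta)=H(\gamma)=0$, the component of $\Delta$ containing $\beta$ and $\gamma$ has no big root, and its span contains $\beta_1$ and $\beta_2$. We may assume that both $e_i$ have level $\ell$ and positive $\delta$. Then $v=f$ on $e$, $e_1$, and $e_2$. By Lemma~\ref{lem:basic}(a), $\beta$ is positive for the frame of $U$ in $Z$. So $u(\beta)=p_1u(\beta_1)+p_2u(\beta_2)$ with $p_1,p_2\geq0$. The sum of the coefficients of this vector in the frame is $p_1N(\beta_1)+p_2N(\beta_2)$. It exceeds $N(\beta)$, because $\beta$ is not a member of the frame. Hence $f(\beta)>\min(f(\beta_1),f(\beta_2))$, as required.

\emph{Case 2: $\delta(\beta)\leq0$ and $\delta(\gamma)<0$.} Now $\delta(\beta_1)<0$, so we may assume $\delta(\beta)<0$. The root $\beta_1$ is positive for $\Delta$. Summing the coefficients of $u(\beta_1)$ in $\Delta$ therefore gives $N(\beta_1)\leq pN(\beta)+qN(\gamma)$, and so
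\begin{equation}\label{eq:mediant}
v(e_1)\leq f(\beta_1)\leq\frac{p\,\delta(\beta)+q\,\delta(\gamma)}{pN(\beta)+qN(\gamma)}.
\end{equation}
Since $q>0$, the root $\beta_1$ is also positive for the frame of $U'$ in $Z$. By Lemma~\ref{lem:level}, $\gamma'$ has level $\ell$. So the chain is forced and \eqref{eq:forced} applies. As $\delta(\gamma)<0$, the node $a$ lies in a nonempty limb of $\beta$. By Lemma~\ref{lem:third}(a), $e'$ is of the second kind.

For each type $(K,a,a)$ of the second kind, we apply simple reflections to $-\omega_a$ and list the weights $\nu$ with a unique positive coordinate, at $\beta$, and with $\delta(\beta)<0$. Those for which $a$ lies in a nonempty limb of $\beta$ are the following. The bound on $f(\gamma)$ allows for any empty limb that $\gamma$ can have in $E_8$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|l|c|c}
K & a & \quad\nu & f(\beta) & f(\gamma)\text{ is at most}\\ \hline
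A_6 & 2 & \omega_3-\omega_1-\omega_4 & -1/42 & -2/15\\
D_6 & 6 & \omega_3-\omega_2-\omega_5 & -1/24 & -1/10\\
E_6 & 6 & \omega_3-\omega_1-\omega_2 & -1/45 & -2/35\\
E_7 & 7 & \omega_3-\omega_1-\omega_2 & -1/33 & -1/21\\
E_7 & 7 & \omega_4-\omega_1-\omega_5 & -1/48 & -1/10\\
E_7 & 7 & \omega_5-\omega_1-\omega_6 & -1/75 & -1/6\\
E_7 & 7 & \omega_2-\omega_3 & -1/49 & -1/14
\end{array}
\]
In the first six rows $e$ is not lowered and $f(\gamma)<f(\beta)$, so \eqref{eq:mediant} gives $v(e_1)<v(e)$. In the last row $v(e)=-\frac1{42}$. There $(\delta,N)$ is $(-\frac17,7)$ for $\beta$ and $(-\frac27,4)$ for $\gamma$. So the right side of \eqref{eq:mediant} is less than $-\frac1{42}$ whenever $p<8q$. This holds because $p$ and $q$ are nonzero coefficients of a root of $E_8$, and so lie between $1$ and $6$.

\emph{Case 3: $\delta(\beta)\leq0$, $\delta(\gamma)=0$, and $H(\gamma)>0$.} There are big roots, so $\ell<n$ and $|\mu|^2<2$. In particular $e$ is unrooted. The weight $\mu$ vanishes on $\gamma$ and its limbs. Let $P$ be the component of $\gamma$ in $D_U\cup\{\gamma\}$. It is adjacent to $\beta$ and contains no nonempty limb of $\beta$.

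Either $e$ is single and its nonempty limb contains the branch node, or $\beta$ has two nonempty limbs and is itself the branch node. In both cases $P$ is a path $\eta_1,\dots,\eta_k$, attached to $\beta$ at $\eta_1$. Say $\gamma=\eta_i$. The roots $\eta_1,\dots,\eta_{i-1}$ are not big, but some later $\eta_h$ is big. Thus $t(e)=0$.

In $\Delta$, replace $\beta$ and $\gamma$ by
\[
\beta^-=\beta+\eta_1+\dots+\eta_i\qquad\text{and}\qquad-(\eta_1+\dots+\eta_k).
\]
The result $\Delta^-$ is the image of $\Delta$ under an element of the symmetric group generated by $P$. Its path now reads $\beta^-,\eta_{i+1},\dots,\eta_k,-\sum_h\eta_h,\eta_1,\dots,\eta_{i-1}$. The faces of $\Delta$ and $\Delta^-$ cut out by $D_U$ lie on opposite sides of their common facet, which generates $U_\gamma$. All roots of $D_U\cup\{\gamma\}$ are negative, so $\Phi_U$ is standard in $\Phi_{U_\gamma}$, and the tangent cone of $U$ along $U_\gamma$ is a line. Hence $\Delta^-$ lies on $U$.

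The root $\beta^-$ has level $\ell$ and $\ip{\mu}{\beta^-}=1$. It is therefore the root of an edge $e^-$ from $U$ in $[U,Z]$. This edge has the same nonempty limbs as $e$, attached at the same nodes, and $t(e^-)=-1$. So $s(e^-)=s(e)$, and it suffices to show that $v(e^-)=v(e)$.

This is clear if $e$ is single or $\delta(\beta)=0$. Otherwise $\beta$ is the branch node and $\delta(\beta)<0$. If $k=2$, neither edge has an empty limb, so their values agree. If $k\geq3$, the other two arms at $\beta$ have at most one and two nodes respectively. Then $\delta(\beta)<0$ forces both edges to be special.

This proves (C), and with it Proposition~\ref{prp:ADE} and Theorem~\ref{thm:main}.

\section{Further questions}\label{sec:questions}

Petersen also asked for a uniform proof, and we have not found one. The results of Section~\ref{sec:frames} and the averaging idea behind Lemma~\ref{lem:average} do not depend on the type. The treatment of edges with $\delta\leq0$ does, since it relies on the bound $|\mu|^2\leq2$ and on the list of Dynkin diagrams. A conceptual explanation of the values in Table~\ref{tab:single} would be a natural next step.

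Shard intersection orders are defined for all simplicial hyperplane arrangements \cite{R}, and lattices of wide subcategories of $\tau$-tilting finite algebras behave similarly \cite{BH,H}. We do not know whether these are always EL-shellable. Our averaging lemma uses the reflection group, through the invariance of $N$ under $y$, and it is not clear what should replace it in those settings.

\end{document}
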